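\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Gaussian Instability\\
at the Critical Threshold of Real Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of H\"aggblom's theorem on the Balan--Wang
stability parameter \(\omega(A)\) of a standard Gaussian matrix
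\(A\in\R^{(2M-1)\times M}\): whenever \(w_M\to\infty\),
\[
        \Pbb\left\{
        \frac{1}{w_M\sqrt M\binom{2M-1}{M}}
        \le\omega(A)\le
        \frac{w_M}{\sqrt M\binom{2M-1}{M}}
        \right\}\longrightarrow1.
\]
The proof also gives explicit bounds for both tails.

The least singular value of a square minor is at most a ratio \(|X|/R\), where
\(X\) is the signed distance from one row to the span of the others, and \(R\)
is independent of \(X\) and typically of order \(\sqrt M\). We use \(R\) in the
first moment and discard it in the second. What is left is Shmalo's count of
random hyperplanes passing near a point, with one estimate sharpened. No
singular-value densities, hard-edge expansions or inverse-Wishart
concentration are needed.
\end{abstract}

\section{Introduction}

In real phase retrieval, a signal \(x\in\R^M\) is observed through the moduli
\(|Ax|\) of \(N\) linear measurements, and the aim is to recover \(\pm x\). This
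is possible for every \(x\) exactly when the rows of \(A\) have the complement
property: however they are split into two parts, one part spans \(\R^M\). The
property forces \(N\ge2M-1\), and it holds for generic matrices with \(N=2M-1\)
\cite{BCE,BCMN}.

To measure how robustly it holds, Balan and Wang \cite{BW} use the parameter
\[
        \omega(A):=\min_{I\subset[N]:\ \rank(A_I)<M}\sigma_M(A_{I^c}).
\]
Open Problem~21 of \cite{Random} asks for its size when \(N=2M-1\) and the
entries of \(A\) are independent standard Gaussians. H\"aggblom \cite{H} showed
that the answer is \((\sqrt M\,K_M)^{-1}\), where
\[
        K_M:=\binom{2M-1}{M},
\]
up to any diverging subexponential factor. We reprove this theorem in the
following nonasymptotic form. There is an absolute constant \(C\) such that,
for all \(M\ge2\) and \(w\ge1\),
\[
        \Pbb\left\{\omega(A)>\frac{w}{\sqrt M\,K_M}\right\}
        \le\frac{10}{\sqrt w}+\frac CM,
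        \qquad
        \Pbb\left\{\omega(A)<\frac{1}{w\sqrt M\,K_M}\right\}
        \le\frac3w .
\]
In particular, \(-M^{-1}\log\omega(A)\to\log4\) in probability.

At the critical threshold, \(\omega(A)\) is the smallest of the least singular
values of the \(K_M\) square row minors. The second inequality is then a union
bound, and the task is to prove the first. The proof in \cite{H} counts the
minors with a small least singular value. It therefore needs the joint
behavior of the least singular values of two overlapping Gaussian matrices,
which it obtains from hard-edge expansions, a conditional linearization and
inverse-Wishart concentration.

We count simpler events. Fix one row \(h\). For a set \(S\) of \(M-1\) other
rows, write \(h=A_S^\top y_S+X_Sv_S\), where \(v_S\) is a unit normal to the
rows in \(S\). Then
\[
        \omega(A)\le\frac{|X_S|}{R_S},
        \qquad
        R_S:=\sqrt{1+\norm{y_S}^2}.
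\]
The variable \(X_S\) is standard normal and independent of \(R_S\), and
\(\Ebb R_S^{-2}=2/(M+1)\). We look for an \(S\) with \(|X_S|\le\sqrt w/K_M\) and
\(R_S\ge\sqrt{M/w}\). By independence, the second condition changes the first
moment only by a factor \(1-O(1/w)\). We can therefore afford to drop it from
the second moment, which then involves nothing more than the angle between
two random lines.

The closest earlier argument is that of Shmalo \cite{S}, who determined the
exponential rate of the worst square minor for every fixed aspect ratio. An
exponential upper bound had been proved by Rademacher and Shu \cite{RS}, and
the rate has since been extended to subgaussian entries with bounded density
\cite{YWS,WHY}. From \cite{S} we take the idea of testing one row against the
hyperplanes spanned by the others, the pair estimate through the angle between
their normals, and the Vandermonde summation. That argument falls short of the
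scale \((\sqrt M\,K_M)^{-1}\) in two places. It uses \(\omega(A)\le|X_S|\), which
loses a factor \(\sqrt M\), and it bounds pairs of sets differing in one row
trivially, which loses a further \(M^2\). Our contribution is to remove both
losses, the first by the truncation just described and the second by the case
\(s=1\) of Lemma~\ref{lem:pair}. For a single matrix, the test vector behind the
bound \(|X_S|/R_S\) is that of Rudelson and Vershynin \cite{RV}. The one-matrix
estimate in the union bound is due to Edelman \cite{E}, and we prove it by the
method of Sankar, Spielman and Teng \cite{SST}.

Section~\ref{sec:setup} fixes notation and reduces the problem to square
minors. Section~\ref{sec:counting} treats one minor,
Section~\ref{sec:overlap} treats a pair, and Section~\ref{sec:sum} sums over
pairs. The theorem is proved in Section~\ref{sec:main}. Two classical Gaussian
facts are proved in Appendix~\ref{app}, so that the paper is self-contained.

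\section{Setup and critical-threshold reduction}
\label{sec:setup}

We write \(A_i\in\R^M\) for the \(i\)-th row of \(A\), viewed as a column vector,
and \(A_I\) for the submatrix with rows indexed by \(I\). Norms are Euclidean.
For a matrix \(G\) with \(M\) columns, \(\sigma_M(G):=\min_{\norm x=1}\norm{Gx}\);
when \(G\) is square we write \(\smin(G)\). A matrix with \(M\) columns is
\emph{full spark} if any \(M\) of its rows are linearly independent. A random
vector or matrix is \emph{standard Gaussian} if its entries are iid \(N(0,1)\).

The following reduction appears in both \cite{S} and \cite{H}.

\begin{lemma}[Reduction to square minors]
\label{lem:reduction}
If \(A\in\R^{(2M-1)\times M}\) is full spark, then
\[
        \omega(A)=\min_{|T|=M}\smin(A_T).
\]
\end{lemma}

\begin{proof}
Full spark gives \(\rank(A_I)<M\) if and only if \(|I|\le M-1\), that is,
\(|I^c|\ge M\). Hence \(\omega(A)=\min_{|T|\ge M}\sigma_M(A_T)\). Deleting rows
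cannot increase \(\norm{A_Tx}\), so the minimum is attained with \(|T|=M\).
\end{proof}

Balan and Wang \cite{BW} proved that the optimal lower Lipschitz constant
\(L_A\) of \(x\mapsto|Ax|\) on \(\R^M/\{\pm1\}\) satisfies
\(L_A^2=\min_I\bigl(\sigma_M(A_I)^2+\sigma_M(A_{I^c})^2\bigr)\). For \(N=2M-1\),
one side of each partition has fewer than \(M\) rows and contributes zero. So
\(L_A=\omega(A)\) in the setting of Lemma~\ref{lem:reduction}, and our results
apply equally to \(L_A\). The proofs below do not use this fact.

\section{Gaussian counting setup}
\label{sec:counting}

From now on \(M\ge2\), and \(A\in\R^{(2M-1)\times M}\) is standard Gaussian, hence
almost surely full spark. Put
\[
        n:=M-1,\qquad
        h:=A_{2n+1},\qquad
        \cS:=\{S\subset[2n]:|S|=n\},\qquad
        J:=|\cS|=\binom{2n}{n}.
\]
Then \(J\ge2^n\ge M\) and \(K_M=\frac{2n+1}{n+1}J\le2J\). Thus at least half of all
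square minors contain the last row \(h\).

For \(S\in\cS\), let \(v_S\) be the unit vector spanning \(\ker A_S\) whose first
nonzero coordinate is positive. Decomposing \(h\) along the row space and the
kernel of \(A_S\) gives
\begin{equation}
        h=A_S^\top y_S+X_Sv_S,
        \qquad
        y_S:=(A_SA_S^\top)^{-1}A_Sh,
        \qquad
        X_S:=\ip h{v_S}.
        \label{eq:decomposition}
\end{equation}
Set \(R_S:=\sqrt{1+\norm{y_S}^2}\).

\begin{lemma}[One minor]
\label{lem:one}
For every \(S\in\cS\):
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\omega(A)\le|X_S|/R_S\) almost surely;
\item \(X_S\) is standard normal and independent of \(R_S\);
\item \(\Ebb R_S^{-2}=2/(M+1)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let \(T=S\cup\{2n+1\}\). By \eqref{eq:decomposition},
\[
        A_T^\top\begin{pmatrix}-y_S\\1\end{pmatrix}=X_Sv_S.
\]
So \(A_T^\top\) maps a vector of norm \(R_S\) to one of norm \(|X_S|\). Since \(A_T\)
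is square, \(\smin(A_T)=\smin(A_T^\top)\le|X_S|/R_S\). Now apply
Lemma~\ref{lem:reduction}.

(b) Given \(A_S\), the variable \(X_S\) is standard normal. It is jointly Gaussian
with \(A_Sh\), and their covariance is \(A_Sv_S=0\). Hence \(X_S\) is standard
normal conditionally on the pair \((A_S,A_Sh)\), and this pair determines
\(R_S\).

(c) By Lemma~\ref{lem:hotelling} with \(k=M-1\), the law of \(\norm{y_S}^2\) is that
of \(\chi^2_{M-1}/\chi^2_2\), with independent numerator and denominator. Thus
\(R_S^{-2}\) has the law of
\[
        \frac{\xi_1^2+\xi_2^2}{\xi_1^2+\dots+\xi_{M+1}^2},
\]
where the \(\xi_i\) are iid \(N(0,1)\). By symmetry its mean is \(2/(M+1)\).
\end{proof}

For \(x\ge0\), let \(F(x):=\Pbb\{|\xi|\le x\}\), where \(\xi\sim N(0,1)\). The function
\(F\) is increasing and concave, with \(F(0)=0\). For \(\eps>0\), define
\[
        E_S:=\{|X_S|\le\eps\},\qquad
        p:=\Pbb(E_S)=F(\eps),\qquad
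        Y:=\sum_{S\in\cS}\1_{E_S}.
\]
The next two sections bound \(\Ebb Y^2\).

\section{Gaussian overlap estimate}
\label{sec:overlap}

The case \(s\ge2\) of the next lemma is Shmalo's two-slab estimate \cite{S},
with explicit constants.

\begin{lemma}[Two hyperplanes]
\label{lem:pair}
Let \(S,U\in\cS\) and \(s:=|S\setminus U|\ge1\). Then
\[
        \Pbb(E_S\cap E_U)\le
        \begin{cases}
        \dfrac{s}{s-1}\,p^2, & s\ge2,\\[2ex]
        n^{-2}p+n^2p^2, & s=1.
        \end{cases}
\]
\end{lemma}

\begin{proof}
Let \(\theta\in[0,\pi/2]\) be the angle between the lines \(\ker A_S\) and
\(\ker A_U\). To find its law, condition on the rows in \(S\cap U\). The orthogonal
complement \(V\) of their span has dimension \(s+1\). The \(s\) rows in
\(S\setminus U\) project to independent standard Gaussian vectors in \(V\), and
\(\ker A_S\) is the line in \(V\) orthogonal to these projections. By rotational
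invariance, this line is uniformly distributed in \(V\). The same holds for
\(\ker A_U\), independently, because \(S\setminus U\) and \(U\setminus S\) are
disjoint. Hence \(\theta\) has density
\[
        \frac{\sin^{s-1}\theta}{W_{s-1}}\quad\text{on }[0,\pi/2],
        \qquad\text{where }
        W_j:=\int_0^{\pi/2}\sin^jx\,dx .
\]

Next condition on \(B:=A_{[2n]}\), which determines \(v_S\), \(v_U\) and \(\theta\) and
is independent of \(h\). For a suitable choice of sign,
\[
        \pm X_U=X_S\cos\theta+\xi\sin\theta,
\]
where \(X_S\) and \(\xi\) are independent standard normals. Given \(X_S\), the event
\(E_U\) confines \(\xi\) to an interval of length \(2\eps/\sin\theta\). Among
intervals of a given length, the centered one has the largest Gaussian
measure. So the conditional probability of \(E_U\) is at most
\(F(\eps/\sin\theta)\), which is at most \(p/\sin\theta\) by concavity. It is also
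at most \(1\), and therefore
\begin{equation}
        \Pbb(E_S\cap E_U\mid B)\le\min\left\{p,\ \frac{p^2}{\sin\theta}\right\}.
        \label{eq:slabs}
\end{equation}

If \(s\ge2\), then \(W_{s-1}\ge W_s=\frac{s-1}{s}W_{s-2}\) by the Wallis recursion.
Thus \(\Ebb[1/\sin\theta]=W_{s-2}/W_{s-1}\le s/(s-1)\), and we take expectations in
\eqref{eq:slabs}.

If \(s=1\), then \(\theta\) is uniform on \([0,\pi/2]\). Since
\(\sin\theta\ge2\theta/\pi\), the event \(\{\sin\theta\le n^{-2}\}\) has probability at
most \(n^{-2}\). Use the first bound in \eqref{eq:slabs} on this event and the
second bound on its complement.
\end{proof}

\section{Combinatorial summation}
\label{sec:sum}

\begin{lemma}[Second moment]
\label{lem:second}
There is an absolute constant \(C_0\) such that, for every \(\eps>0\),
\[
        \frac{\Ebb Y^2}{(Jp)^2}\le1+\frac{2}{Jp}+\frac{C_0}{M}.
\]
\end{lemma}

\begin{proof}
For fixed \(S\), there are \(\binom ns^2\) sets \(U\in\cS\) with \(|S\setminus U|=s\).
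These numbers sum to \(J\), and Vandermonde's identity gives
\[
        \sum_{s=0}^n\frac1{s+1}\binom ns^2
        =\frac1{n+1}\sum_{s=0}^n\binom{n+1}{s+1}\binom n{n-s}
        =\frac{K_M}{M}\le\frac{2J}{M}.
\]
For \(s\ge2\) we have \(\frac s{s-1}\le1+\frac3{s+1}\). Treating \(s=0\), \(s=1\) and
\(s\ge2\) in turn, Lemma~\ref{lem:pair} yields
\[
        \sum_{U\in\cS}\Pbb(E_S\cap E_U)
        \le p+(p+n^4p^2)+Jp^2\left(1+\frac6M\right).
\]
Sum over \(S\) and divide by \((Jp)^2\). The result is at most
\(1+2/(Jp)+6/M+n^4/J\), and \(n^4/J\le n^42^{-n}=O(1/M)\).
\end{proof}

\section{High-probability theorem}
\label{sec:main}

\begin{theorem}[Tail bounds at the critical scale]
\label{thm:main}
There is an absolute constant \(C\) with the following property. If \(M\ge2\),
\(w\ge1\), and \(A\in\R^{(2M-1)\times M}\) is standard Gaussian, then
\begin{align}
        \Pbb\left\{\omega(A)>\frac{w}{\sqrt M\,K_M}\right\}
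        &\le\frac{10}{\sqrt w}+\frac CM,
        \label{eq:upper}\\
        \Pbb\left\{\omega(A)<\frac{1}{w\sqrt M\,K_M}\right\}
        &\le\frac3w.
        \label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}
Take \(\eps:=\sqrt w/K_M\) and \(r:=\sqrt{M/w}\), and let
\[
        Z:=\sum_{S\in\cS}\1_{E_S}\1_{\{R_S\ge r\}}.
\]
If \(Z>0\), then Lemma~\ref{lem:one}(a) gives
\(\omega(A)\le\eps/r=w/(\sqrt M\,K_M)\). So it suffices to bound \(\Pbb\{Z=0\}\).

The probability \(q:=\Pbb\{R_S\ge r\}\) does not depend on \(S\). By
Lemma~\ref{lem:one}(b), and by Lemma~\ref{lem:one}(c) with Markov's inequality,
\[
        \Ebb Z=Jpq,
        \qquad
        1-q\le r^2\,\Ebb R_S^{-2}\le\frac2w.
\]
Put \(\delta:=2/(Jp)+C_0/M\). Since \(0\le Z\le Y\), the Cauchy--Schwarz inequality
and Lemma~\ref{lem:second} give
\[
        \Pbb\{Z>0\}
        \ge\frac{(\Ebb Z)^2}{\Ebb Y^2}
        \ge\frac{q^2}{1+\delta}
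        \ge1-2(1-q)-\delta.
\]
Concavity of \(F\) and \(F(1)>2/3\) imply \(p\ge\frac23\min\{\eps,1\}\). As
\(J\eps\ge\sqrt w/2\) and \(J\ge M\), we get \(2/(Jp)\le6/\sqrt w+3/M\). Hence
\[
        \Pbb\{Z=0\}\le\frac4w+\frac6{\sqrt w}+\frac{C_0+3}{M},
\]
which proves \eqref{eq:upper}.

For \eqref{eq:lower}, apply Lemma~\ref{lem:square} with \(t=1/(wK_M)\) to each of
the \(K_M\) minors in Lemma~\ref{lem:reduction}, and take a union bound.
\end{proof}

\begin{corollary}[H\"aggblom's theorem]
\label{cor:main}
Let \(A\in\R^{(2M-1)\times M}\) be standard Gaussian, and let \(w_M\to\infty\).
Then, with probability tending to one,
\[
        \frac1{w_M\sqrt M\,K_M}\le\omega(A)\le\frac{w_M}{\sqrt M\,K_M}
        \qquad\text{and}\qquad
        \frac{\omega(A)}{\max_k\norm{A_k}}\le\frac{w_M}{M K_M}.
\]
Moreover, \(-M^{-1}\log\omega(A)\to\log4\) in probability.
\end{corollary}

\begin{proof}
The two-sided bound is Theorem~\ref{thm:main} with \(w=w_M\). For the normalized
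bound, use \eqref{eq:upper} with \(w=w_M/2\), together with
\(\Pbb\{\norm{A_1}\ge\sqrt M/2\}\to1\). For the last claim, take \(w_M=M\) and note
that \(K_M=\frac12\binom{2M}M\) lies between \(4^M/(4M+2)\) and \(4^M\).
\end{proof}

\appendix

\section{Two classical Gaussian facts}
\label{app}

The first fact is the distributional identity behind Hotelling's \(T^2\)
statistic \cite{Hot}.

\begin{lemma}[Norm of the regression coefficients]
\label{lem:hotelling}
Let \(1\le k\le M\), and let \(G\in\R^{k\times M}\) and \(h\in\R^M\) be independent and
standard Gaussian. Put \(y:=(GG^\top)^{-1}Gh\). Then \(\norm y^2\) has the law of
\(\chi^2_k/\chi^2_{M-k+1}\), with independent numerator and denominator.
\end{lemma}

\begin{proof}
Given \(G\), the vector \(y\) is centered Gaussian with covariance
\((GG^\top)^{-1}\). So \(\norm y^2\) has the law of \(g^\top(GG^\top)^{-1}g\), where
\(g\in\R^k\) is standard Gaussian and independent of \(G\). The law of \(G\) is
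invariant under left multiplication by orthogonal matrices. Conditioning on
\(g\), we may therefore replace \(g\) by \(\norm ge_1\), which gives
\(\norm g^2\bigl((GG^\top)^{-1}\bigr)_{11}\). By the Schur complement formula,
this equals \(\norm g^2/d^2\), where \(d\) is the distance from the first row of
\(G\) to the span of the other \(k-1\) rows. Conditionally on those rows,
\(d^2\sim\chi^2_{M-k+1}\).
\end{proof}

The second is Edelman's bound \cite{E} with a weaker constant. The argument
follows \cite{SST}.

\begin{lemma}[Square least singular value]
\label{lem:square}
If \(G\in\R^{M\times M}\) is standard Gaussian and \(t>0\), then
\(\Pbb\{\smin(G)\le t/\sqrt M\}\le3t\).
\end{lemma}

\begin{proof}
Take \(h\) and \(y\) as in Lemma~\ref{lem:hotelling} with \(k=M\), so that
\(h=G^\top y\). Choose a unit vector \(u\), measurably in \(G\), with
\(\norm{Gu}=\smin(G)\). Then \(\xi:=\ip uh\) is standard normal and independent of
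\(G\), and \(|\xi|=|\ip{Gu}y|\le\smin(G)\norm y\). Hence
\[
        \Pbb\{|\xi|\ge1\}\,\Pbb\left\{\smin(G)\le\frac t{\sqrt M}\right\}
        \le\Pbb\left\{\norm y\ge\frac{\sqrt M}t\right\}
        =\Ebb\,F\left(t\sqrt{\chi^2_M/M}\right)
        \le F(t),
\]
by Lemma~\ref{lem:hotelling} and Jensen's inequality for the concave function
\(x\mapsto F(t\sqrt x)\). Finally, \(F(t)\le\sqrt{2/\pi}\,t<0.8\,t\) and
\(\Pbb\{|\xi|\ge1\}>0.3\).
\end{proof}

\end{document}
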